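# Structure constants of irregular Neveu–Schwarz vertex operators and Zak expansions for quantum Painlevé V, IV, II and I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagoya showed that an irregular Neveu–Schwarz vertex operator decomposes into products of irregular Virasoro vertex operators, with undetermined constants. We compute these constants in closed form at every rank. We also obtain explicit decompositions of Neveu–Schwarz irregular vectors of ranks 3 and 5/2. It follows that explicit Zak transforms of irregular conformal blocks solve the quantum Painlevé V, IV, II and I bilinear equations to all orders at $t=\infty$.

## 1. Introduction

### Known results

Let NS be the Neveu–Schwarz algebra and F a free fermion. Verma modules of $\mathrm F\oplus\mathrm{NS}$ decompose under two commuting Virasoro algebras [BBFLT], and this yields the bilinear equations of Painlevé VI [BS].

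Nagoya [N26b] extended the decomposition to irregular modules of any rank $p\ge1$, with parameters $P=(P_0,\dots,P_p)$, $P_p\neq0$. His Theorem 3.2 gives a unique normalized vertex operator $\Phi(z)$ of weight $\Delta$ with leading exponential $e^{\beta_p/z^p}$. His Theorem 4.7 says that the component of $1\otimes\Phi(z)$ between the summands generated by $|P,m\rangle$ and $|P',n\rangle$ is
$$\mathsf a_{mn}\,V^{(1)}(z)\otimes V^{(2)}(z)\qquad (m,n\in\tfrac12\mathbb Z),$$
where the $V^{(i)}$ are the Virasoro irregular vertex operators of [N15]. He leaves open the constants $\mathsf a_{mn}$, certain pairings, and the resulting Zak formulas for quantum Painlevé V and IV. He also expects an extension to Painlevé II and I.

Large-time expansions of Painlevé tau functions were proposed in [N15, BLMST]. Their quantum versions were computed to finite order in [BST]. At central charge $1$, the conformal block expansions for V and IV are proved in [NN]. For I and II, the Virasoro irregular vectors proposed in [GT, NU, PP] are known to exist [IILZ, N26a]. Even at central charge $1$, the conformal block formula for I is conjectural in [IILZ], and the complete expansions for II are conjectural in [ILTZ].

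### New results

Fix $b$ with $b^2\ne0,1$, and put $Q=b+b^{-1}$. For $N\in\mathbb Z$ define
$$S_N(x)=\prod_{\substack{r,s\in\frac12+\mathbb Z_{\ge0}\\ r+s<|N|,\ \ r+s\not\equiv N\ (2)}}\bigl(x+\operatorname{sgn}(N)(rb+sb^{-1})\bigr).$$
There are $\lfloor N^2/4\rfloor$ factors, so $S_{-N}(-x)=(-1)^{\lfloor N^2/4\rfloor}S_N(x)$. We write weights as $\Delta=Q^2/8-\mu^2/2$ and $\Delta_0=Q^2/8-\mu_0^2/2$.

**Theorem 1.** Let $\nu=p\beta_p/(iP_p)$, $P'=(P_0+\nu,P_1,\dots,P_p)$ and $D=2(n-m)$. For every $p\geq1$,
$$\mathsf a_{mn}=2^{|m|-|n|}\,\frac{S_D(\nu+\mu)\,S_D(\nu-\mu)}{(2P_p)^{\lceil D^2/2\rceil}}\times\begin{cases}1,&D\text{ even},\\ \sqrt2\,i^{2m+2n},&D\text{ odd}.\end{cases}$$

Here $1\otimes\Phi$ is the extension of $\Phi$ that commutes with the modes of F.

For the second theorem put
$$\mathcal D^k(f,g)=\sum_l\binom kl b^{2l-k}\,\partial^lf\,\partial^{k-l}g,$$
where $\partial=t\,d/dt$ for V and $\partial=d/dt$ otherwise. Each quantum Painlevé system consists of three operators. The first is $\mathcal D^1$. The second is $\mathcal D^3-Q\mathcal D^2$ for V and $\mathcal D^3$ otherwise. The third is
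$$
\begin{aligned}
\mathrm V:\quad&\mathcal D^4+\bigl(2\partial-Q^2-1-\theta t-\tfrac{t^2}4\bigr)\mathcal D^2-\bigl[\tfrac{\theta t}2(\partial+\Delta-\Delta_0)+\tfrac{t^2}4(\partial-\Delta-\Delta_0)\bigr]\mathcal D^0,\\
\mathrm{IV}:\quad&\mathcal D^4-\bigl(\theta+\tfrac{t^2}4\bigr)\mathcal D^2-\bigl(\tfrac t4\partial-\tfrac\Delta2\bigr)\mathcal D^0,\\
\mathrm{II}:\quad&\mathcal D^4+t\,\mathcal D^2+\tfrac12\partial\,\mathcal D^0,\\
\mathrm I:\quad&\mathcal D^4+\tfrac t{64}\mathcal D^0 .
\end{aligned}
$$
For V and IV these are the systems of [BST], by the dictionary in [N26b, §5.4]. For II and I we use our own normalization of time and gauge.

Section 7 defines Virasoro irregular blocks $\mathcal C^\kappa(a|t)$ of central charge $1+3\kappa Q^2$ in five cases, two of them for Painlevé II. For $\epsilon_1+\epsilon_2=Q$ and $\kappa=2/(\epsilon_1\epsilon_2)$, set
$$Z(a;\epsilon_1,\epsilon_2|t)=\zeta^{-\kappa a^2/4}\prod_{m\in\mathsf M}\Gamma_2\bigl(\tfrac Q2+a+m\,\big|\,\epsilon_1,\epsilon_2\bigr)\;\mathcal C^\kappa(a|t).$$
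Here $\Gamma_2$ is Barnes' double gamma function, a value of $\log\zeta$ is fixed, and the data are:

| case | V | IV | IIa | IIb | I |
|---|---|---|---|---|---|
| $\mathsf M$ | $\pm\mu,\ \theta\pm\mu_0$ | $\pm\mu,\ \theta$ | $0$ | $0,\ \theta$ | $0$ |
| $\zeta$ | $1$ | $-1$ | $1/4$ | $1$ | $-1/16$ |

**Theorem 2.** In all five cases, for generic $a$, for $\varepsilon=0,1$, and for each of the three operators $\mathfrak D$ of the system,
$$\sum_{N\equiv\varepsilon\ (2)}\mathfrak D\Bigl(Z(a+Nb;\,2b,\,b^{-1}-b\,|t),\ Z(a+Nb^{-1};\,b-b^{-1},\,2b^{-1}|t)\Bigr)=0 .$$

Equivalently [BST, §2.3], the Zak transform
$$\tau(\epsilon_1,\epsilon_2)=\sum_{n\in\mathbb Z}\mathsf X^nZ(a+n\epsilon_2;\epsilon_1,\epsilon_2|t),\qquad a\mathsf X=\mathsf X(a+Q),$$
satisfies $\mathfrak D\bigl(\tau(2b,b^{-1}-b),\tau(b-b^{-1},2b^{-1})\bigr)=0$.

At $b=i$ the two tau functions coincide, $\mathsf X$ is a scalar, and the central charge is $1$. The fourth-order equations are then the classical Hirota forms of the Painlevé equations. So Theorem 2 also gives the conformal block expansions of classical Painlevé I and II to all orders.

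All series are formal. We prove no analytic asymptotics, and we do not treat Painlevé III or the second large-time expansions of IV and V.

## 2. Free fields

Put $b_1=b$, $b_2=b^{-1}$, $\kappa_i=(1-b_i^2)^{-1}$ and $h(x)=x(Q-x)/2$. Then
$$\textstyle\sum_i\kappa_ib_i^k=1,\ 0,\ -1,\ -Q\qquad(k=0,1,2,3).\tag{1}$$

Let $\mathcal B^\kappa_\alpha$ be the Fock module of $[J_m,J_n]=-m\delta_{m+n,0}/\kappa$, with vacuum $|0\rangle$ and $J_0=\alpha$. For a scalar *background* $j(w)$ put $\mathcal J=J+j$. The field $T=-\frac\kappa2(\mathcal J^2+Q\mathcal J')$ is a Virasoro field of central charge $1+3\kappa Q^2$. Products of fields are normally ordered.

For NS take $\kappa=1$ and adjoin a fermion with $\{\eta_r,\eta_s\}=-\delta_{r+s,0}$. Call the Fock module $\mathcal F_\alpha$, and set
$$T=-\tfrac12(\mathcal J^2+Q\mathcal J'+\eta'\eta),\qquad G=\mathcal J\eta+Q\eta'.$$
We keep $\kappa$ in formulas that apply to both algebras. In the Virasoro case one omits $\eta$ and $G$. A superscript $0$ on a mode means zero background, and *degree* means oscillator degree.

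Take $j=\sum_{k=1}^p\gamma_kw^{-k-1}$ with $\gamma:=\gamma_p\neq0$, and call $a=\alpha-(p+1)Q/2$ the *momentum*. Then $L_n|0\rangle=\kappa\Lambda_n|0\rangle$ for $n\ge p$, where
$$\Lambda_n=-\tfrac12\sum_{k,l\geq1,\ k+l=n}\gamma_k\gamma_l-\delta_{np}\gamma a .$$
Put $\Lambda_n=0$ for $n<p$. The operator $L_p-\kappa\Lambda_p$ lowers the degree, and
$$L_{p+k}-\kappa\Lambda_{p+k}=-\kappa\gamma J_k+\cdots\quad(k\ne0),\qquad G_{p+r}=\gamma\eta_r+\cdots,\tag{2}$$
where the dots lower the degree by more than $k$, respectively $r$. This has three consequences.

* The Fock module is the irregular Verma module, and its degree filtration is the PBW filtration.
* **(W)** A vector killed by $L_n-\kappa\Lambda_n$ for all $n>p$, and by $G_r$ for all $r>p+1$, has degree at most $1/2$.
* There is a vacuum-preserving *reflection* isomorphism $R$ from the module with data $(-a,-j)$ to the module with data $(a,j)$. On the associated graded it changes the signs of $J$ and $\eta$.

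Adjoin the fermion $f$ of F, with $\{f_r,f_s\}=\delta_{r+s,0}$, to obtain $\widehat{\mathcal F}_\alpha$. The two commuting Virasoro fields are
$$T^{(i)}=\kappa_i\bigl[T-\tfrac12(1+2b_i^2)f'f+b_ifG\bigr].\tag{3}$$
Put $\chi^\pm=(f\pm\eta)/\sqrt2$, $K=\chi^+\chi^-=-f\eta$ and $A^\pm=(\chi^\pm)'\chi^\pm$. We have
$$2f'f=A^++A^-+K^2,\quad 2\eta'\eta=A^++A^--K^2,\quad 2f\eta'=A^--A^+-K'.$$
Substitution in (3) gives
$$T^{(i)}=-\tfrac{\kappa_i}2\bigl[(\mathcal J+b_iK)^2+Q(\mathcal J+b_iK)'\bigr]-\kappa_ib_iQA^+.\tag{4}$$
The currents $J+b_iK$ commute and have parameters $\kappa_i$. The last term raises the *charge* $K_0$ by $2$. A similar triangular form is used in [BFL].

For $N\geq0$ put $|\pm N\rangle=\chi^\pm_{-N+1/2}\cdots\chi^\pm_{-1/2}|0\rangle$. For any $N$, the vector $|N\rangle$ is the lowest vector of charge $N$ and has degree $N^2/2$. Let $\langle N|$ extract its coefficient. If $v$ contains no $f$, then
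$$\langle -N|v\rangle=2^{-N/2}\langle0|\eta_{1/2}\cdots\eta_{N-1/2}\,v\rangle\qquad(N\ge0).\tag{5}$$

The next lemma refines [N26b, Theorem 4.6].

**Lemma 3.** There is a decomposition $\widehat{\mathcal F}_\alpha=\bigoplus_{N\in\mathbb Z}\mathcal M_N$ with the following properties.

1. The projections $\mathrm{pr}_N$ do not raise the degree, and $\bigoplus_{N'\ge N}\mathcal M_{N'}$ is the span of the vectors of charge at least $N$.
2. $\mathcal M_N\cong\mathcal B^{\kappa_1}_{\alpha+Nb_1}\otimes\mathcal B^{\kappa_2}_{\alpha+Nb_2}$, with background $j$ in both factors and with the filtration shifted by $N^2/2$. Its vacuum is $e_N=\mathrm{pr}_N|N\rangle=|N\rangle+(\text{lower degree})$.
3. $e_N=|N\rangle$ for $N\ge0$, and $Re_N=e_{-N}$ for all $N$.

*Proof.* By (4), $L^{(1)}_p$ neither raises the degree nor lowers the charge. Up to degree-lowering terms it equals $\kappa_1(\Lambda_p-b\gamma K_0)$. Let $\mathcal M_N$ be its generalized eigenspaces. This gives part 1 and shows that $\operatorname{gr}\mathcal M_N$ is the charge $N$ subspace.

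Each $\mathcal M_N$ is a submodule, because $(\operatorname{ad}L_p^{(1)})^kL^{(1)}_n$ is a multiple of $L^{(1)}_{n+kp}$ and kills any given vector for large $k$. The vector $e_N$ has minimal degree in $\mathcal M_N$, so it is an irregular vector. By the boson–fermion correspondence, the negative modes of $J+b_iK$ generate $\operatorname{gr}\mathcal M_N$ freely. Now (2) gives part 2.

For $N\ge0$, no vector of charge at least $N$ has degree below $N^2/2$. Also, $R$ intertwines $L_p^{(1)}$ and exchanges $\chi^\pm$ on the associated graded. This gives part 3. ∎

The dictionary with [N26b] is
$$\gamma_k=iP_k,\qquad\alpha=Q/2+P_0,\qquad\eta=-i\psi,\qquad|P,m\rangle=2^{|m|}e_{2m}.\tag{6}$$

## 3. A free-field construction of the vertex operators

We realize an irregular vertex operator as an ordinary free-field intertwiner evaluated on an infinite vector. This is an algebraic substitute for the screening integrals of [GT].

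Put $o_0=|0\rangle$ and $o_1=\sqrt2\,\eta_{-1/2}|0\rangle$. Let $\overline{\mathcal F}_\nu$ be the completion of $\mathcal F_\nu$ by degree.

**Lemma 4.** Let $q\in\{1,2\}$, and take $\Delta=0$ if $q=2$. Let $\varphi(x)\in x^{q-1}\mathbb C[x][[z]]$ be a background with $\varphi\equiv\gamma x^{q-1}\pmod z$, $\gamma\ne0$. The equations
$$L_ku=\delta_{k0}\kappa\Delta u,\qquad G_ru=0\qquad(k,r\ge1-q)$$
have a unique solution $u\in\overline{\mathcal F}_\nu[[z]]$ with prescribed components in degrees at most $1/2$.

*Proof.* These modes span a subalgebra $\mathfrak b$, and the right-hand sides define a character. Regard $u$ as a functional on the graded dual $\mathcal F^\vee$, which is a right $\mathfrak b$-module modulo each $z^n$.

At $z=0$ the leading terms of $L_k$ and $G_r$ are nonzero multiples of $J_{k+q}$ and $\eta_{r+q}$. These are all the annihilation modes except $\eta_{1/2}$. So the action map $\mathcal F^\vee_{\le1/2}\otimes U(\mathfrak b)\to\mathcal F^\vee$ is bijective modulo $z$, and hence modulo every $z^n$. Thus the module is free on $\mathcal F^\vee_{\le1/2}$, which proves the lemma. ∎

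The anti-automorphism
$$J_n\mapsto Q\delta_{n0}-J_{-n},\qquad\eta_r\mapsto-\eta_{-r}\tag{7}$$
identifies $\overline{\mathcal F}_\nu$ with the dual of $\mathcal F_{Q-\nu}$. It sends $L_k,G_r$ with background $\gamma x^{q-1}$ to $L_{-k},G_{-r}$ with background $-\gamma w^{-q-1}$. So a module of rank $q$ with monomial background has a unique functional $\lambda$ such that
$$\lambda L_k=\delta_{k0}\kappa\Delta\lambda,\qquad\lambda G_r=0\quad(k,r\le q-1),\qquad\lambda(|0\rangle)=1,\quad\lambda(\eta_{-1/2}|0\rangle)=\sqrt2 .\tag{8}$$
We extend it to $\widehat{\mathcal F}$ by $\lambda f_{-r}=0$ for $r>0$.

Say that a series $\sum X_lz^l$ of operators has *depth* at least $k$ if each $X_l$ raises the degree by at most $l-k$. Let $Y(v,z):\mathcal F_\alpha\to z^{-\kappa\alpha\nu}\mathcal F_{\alpha+\nu}((z))$, for $v\in\mathcal F_\nu$, be the usual free-field intertwiner. If $v$ has degree $d$, then $z^{\kappa\alpha\nu}Y(v,z)$ has depth at least $-d$.

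Return to a background $j$ of rank $p$. Put
$$j_l=\frac{j^{(l)}(z)}{l!},\qquad \varphi_l=\frac{j_l}{j_0^{\,l+1}}=O(z^{pl}),\qquad E(z)=z^{-a\nu-(p+1)(\nu^2/2+\Delta)}\exp\Bigl(\nu\sum_k\frac{\gamma_k}{kz^k}\Bigr).$$
Let $u=\sum_du_d$ be the solution in Lemma 4 for $q=1$ and $\varphi=\sum\varphi_lx^l$, with prescribed part $o_\varepsilon$.

**Proposition 5.** There is a superprimary field of weight $\kappa\Delta$ and parity $\varepsilon$ of the form
$$\Phi_\varepsilon(z)=E(z)^\kappa\sum_d\bigl(1+O(z)\bigr)\,\gamma^{-\lfloor d\rfloor}z^{(p+1)d+\kappa\alpha\nu}\,Y(u_d,z).\tag{9}$$
The $d$-th term of the sum has depth at least $pd$.

*Proof.* Let $\ell_k,g_r$ be the modes for the background $j(z+x)$:
$$\ell_k=L_k^0-\kappa\sum_lj_lJ_{k+l+1},\qquad g_r=G_r^0+\sum_lj_l\eta_{r+l+1}\qquad(k,r\ge-1).$$
The commutator formula for intertwiners gives
$$[L_n,Y(v,z)]=\sum_{k\ge-1}\binom{n+1}{k+1}z^{n-k}Y(\ell_kv,z),\tag{10}$$
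and similarly for $G_r$.

The vector $\hat u=\sum_dj_0^{-\lfloor d\rfloor}u_d$ satisfies $\ell_k\hat u=\delta_{k0}\kappa\Delta\hat u$ and $g_r\hat u=0$ for $k,r\ge0$. The depth of its $d$-th contribution to either side of (10) is at least $pd$ minus a constant. So all sums converge $z$-adically.

The operator
$$\nabla=\partial_z+L^0_{-1}-\ell_{-1}=\partial_z+\kappa\sum_lj_lJ_l$$
commutes with $\ell_k$ and $g_r$, since $\partial_zj_l=(l+1)j_{l+1}$. By the uniqueness in Lemma 4, $\nabla\hat u=\omega\hat u$ for some $\omega\in\mathbb C((z))$.

Write $[v]$ for the coefficient of $o_\varepsilon$ in $v$. Then $\omega=\kappa j_0\sum_l\varphi_l[J_lu]$, and the terms with $l\geq2$ are regular. The $L_0$ equation gives $\kappa[J_1u]=\kappa h(\nu)+\varepsilon/2-\kappa\Delta+O(z)$. Hence
$$\omega=\kappa\nu j(z)-\frac{p+1}z\Bigl(\kappa h(\nu)+\frac\varepsilon2-\kappa\Delta\Bigr)+O(1).$$

Put $\Phi_\varepsilon=e^{-\int\omega}Y(\hat u,z)$ and $\Psi_\varepsilon=e^{-\int\omega}Y(g_{-1/2}\hat u,z)$. In these fields, inserting $\ell_{-1}$ is the same as applying $\partial_z$. So (10) and its odd counterpart give the superprimary relations. The formula for $\omega$ gives (9). ∎

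In the Virasoro case write $V$ for $\Phi_0$. Then $V|0\rangle=E^\kappa(|0\rangle+O(z))$, so $V$ is the unique operator of [N15]. Also $E^{-\kappa}V$ has depth at least $0$.

In the NS case, the same count of orders gives
$$\Psi_0|0\rangle=E\cdot O(1),\qquad\Psi_1|0\rangle=-\sqrt2\,\gamma\,Ez^{-(p+1)/2}\bigl(|0\rangle+O(z)\bigr).$$
Nagoya requires $\Phi|0\rangle\sim E|0\rangle$ and $\Psi|0\rangle\sim Ez^{-(p+1)/2}|0\rangle$, with an ordinary commutator $[G_r,\Phi]=z^{r+1/2}\Psi$. By his uniqueness theorem,
$$1\otimes\Phi=\Phi_0-\frac1{\sqrt2\,\gamma}\,\Phi_1\,(-1)^{K_0},\qquad\beta_p=\frac{\nu\gamma}p,\tag{11}$$
where $\Phi_\varepsilon$ is extended to supercommute with $f$. The same uniqueness shows that reflection sends $\Phi_\varepsilon$ to $(-1)^\varepsilon\Phi_\varepsilon$.

**Lemma 6** (compare [N26b, Theorem 4.7 and Proposition 4.8]). Each component $\mathcal M_M\to\mathcal M_N$ of $\Phi_\varepsilon(z)$ or of $f(z)$ is a constant multiple of $V^{(1)}\otimes V^{(2)}$. The weights are $\Delta^{(i)}=\kappa_i\Delta$ for $\Phi_\varepsilon$ and $\Delta^{(i)}=\kappa_ih(-b_i)$ for $f$. For $f$, the constant is $2^{-1/2}$ if $N=M\pm1$ and zero otherwise.

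*Proof.* By (3), such a component $X$ satisfies
$$[L^{(i)}_{n+1}-zL^{(i)}_n,X]=\Delta^{(i)}z^{n+1}X,\qquad[L^{(1)}_p+L_p^{(2)},X]=z^p\bigl(z\partial_z+(p+1)(\Delta^{(1)}+\Delta^{(2)})\bigr)X.$$
So does $V^{(1)}\otimes V^{(2)}$.

The first relations with $n\ge p$ are $\mathbb C((z))$-linear equations for $Xe_M$. By (W), the leading coefficient of any solution is a multiple of $e_N$. So the solution space is one-dimensional over $\mathbb C((z))$. The second relation makes the ratio of the two solutions constant.

The first relations also determine $X$ from $Xe_M$, by induction on the degree. Indeed, for $n<p$ the operator $L^{(i)}_n-z^{n-p}L^{(i)}_p$ has the same leading term as $L^{(i)}_n$.

The field $f$ lowers the charge by at most $1$. So its components with $N\le M-2$ vanish by Lemma 3, and those with $N\ge M+2$ vanish by reflection. For $N=M\pm1$, the product of the two prefactors is $z^{\pm M}$ by (1). The constant is therefore $\langle M\pm1|f_{\mp M-1/2}|M\rangle=2^{-1/2}$. ∎

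## 4. The pairings

**Proposition 7.** On the module with background $\gamma w^{-q-1}$ and momentum $a$, one has $\lambda(e_N)=\rho_N^{(q)}(a,\gamma)$, where
$$\rho^{(1)}_N=\frac{(-1)^{\lfloor N/2\rfloor}S_N(a+\mu)S_N(a-\mu)}{(2\gamma)^{\lfloor N^2/2\rfloor}},\qquad\rho^{(2)}_N=\frac{(-1)^{\lfloor N/2\rfloor}S_N(a)}{(-2\gamma)^{\lfloor N^2/4\rfloor}}.$$

The use of $f$ as a product of degenerate fields follows the regular case in [BS], as suggested in [N26b].

*Proof.* Write $\rho_N=\lambda(e_N)$, so $\rho_0=\rho_1=1$ and $\rho_{-1}=-1$. Reflection gives
$$\rho_{-N}(a,\gamma)=(-1)^N\rho_N(-a,-\gamma).\tag{12}$$
The claimed formulas also satisfy (12), so we may assume $N\geq0$.

By (3) and the uniqueness in (8), $\lambda$ restricts to $\rho_N\lambda^{(1)}\otimes\lambda^{(2)}$ on $\mathcal M_N$. The coefficient of $w^N$ in $\lambda(f(w)e_N)$ is $\lambda(f_{-N-1/2}e_N)=0$. So Lemma 6 gives
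$$\rho_{N+1}=-\rho_{N-1}\,[w^{2N}]\,F_1(w)F_2(w).\tag{13}$$
Here $F_i=1+O(w)$ is the Virasoro block $\lambda^{(i)}(V(w)|0\rangle)$ divided by its prefactor. Its source momentum is $a_i=a+Nb_i$, its weight is $\kappa_ih(-b_i)$, and $\nu=-b_i$.

Put $g_i=\kappa_ib_i$, so $g_1=-g_2=(b^{-1}-b)^{-1}$. This $V$ is a pure exponential, with $V'=g_i\mathcal JV$. Since $g_i(Q-2b_i)=1$, it satisfies $V''+2\kappa_ib_i^2\,{:}TV{:}=0$. With $\vartheta=w\partial_w$, the function $y=\lambda^{(i)}(V|0\rangle)$ therefore satisfies
$$w^2y''+2\kappa_ib_i^2\Bigl[-(q+1)\vartheta+\kappa_i\Bigl(\Delta-\tbinom{q+1}2h(-b_i)-\frac{\gamma a_i}{w^q}-\frac{\gamma^2}{2w^{2q}}\Bigr)\Bigr]y=0.$$
Removing the prefactor $w^{g_i(a_i+(q+1)Q/2)}e^{-g_i\gamma/(qw^q)}$ gives
$$(\vartheta+A_i)(\vartheta+B_i)F_i+2g_i\gamma w^{-q}\vartheta F_i=0.$$
For $q=1$ we have $A_i,B_i=\frac12+g_i(a_i\pm\mu)$. For $q=2$ we have $A_i=\frac12+g_ia_i$ and $B_i=A_i+1$. Thus
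$$F_i=\sum_k\frac{(A_i)_k(B_i)_k}{k!}\Bigl(\frac{-w}{2g_i\gamma}\Bigr)^k\quad(q=1),\qquad F_i=\sum_k\frac{(A_i)_{2k}}{k!}\Bigl(\frac{-w^2}{4g_i\gamma}\Bigr)^k\quad(q=2).$$

By (1), $A_2=1-N-A_1$, and for $q=1$ also $B_2=1-N-B_1$. We use the identity
$$(A)_k(1-N-A)_{2N-k}=(-1)^k(A)_N(A+k-N)_N\qquad(0\le k\le2N).$$
We also use that, for a polynomial $\Pi$ of degree $n$, the sum $\sum_k\frac{(-1)^{n-k}\Pi(k)}{k!(n-k)!}$ is its leading coefficient. For $q=1$,
$$[w^{2N}]F_1F_2=\frac{(A_1)_N(B_1)_N}{(2g_1\gamma)^{2N}}\sum_{k=0}^{2N}\frac{(-1)^k(A_1+k-N)_N(B_1+k-N)_N}{k!\,(2N-k)!}=\frac{(A_1)_N(B_1)_N}{(2g_1\gamma)^{2N}}.$$
For $q=2$,
$$[w^{2N}]F_1F_2=\frac{(A_1)_N}{(4g_1\gamma)^N}\sum_{k=0}^N\frac{(-1)^k(A_1+2k-N)_N}{k!\,(N-k)!}=\frac{(A_1)_N}{(-2g_1\gamma)^N}.$$
Finally, $\bigl(\frac12+g_1(x+Nb)\bigr)_N=g_1^NS_{N+1}(x)/S_{N-1}(x)$. Induction using (13) completes the proof. ∎

Let $u$ be a solution in Lemma 4 with prescribed part $o_\varepsilon$. At $z=0$, transposition by (7) turns $u$ into the parity $\varepsilon$ part of $\lambda$, on the module with momentum $-\nu-(q-1)Q/2$ and coefficient $-\gamma$. For $N\ge0$ with $N\equiv\varepsilon$, formula (5) gives $\langle-N|u\rangle=(-1)^N\lambda(e_N)$. By (12),
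$$\langle D|u\rangle\big|_{z=0}=\rho^{(q)}_D\bigl(\nu+\tfrac{q-1}2Q,\ \gamma\bigr)\qquad(D\le0,\ D\equiv\varepsilon).\tag{14}$$

## 5. Proof of Theorem 1

Let $C_{MN}$ be the constant in Lemma 6 for $\Phi_\varepsilon$, where $D=N-M\equiv\varepsilon$. We claim that
$$C_{MN}=\rho_D^{(1)}(\nu,\gamma).\tag{15}$$

The Virasoro operators have source momenta $a+Mb_i$ and shifts $\nu+Db_i$. By (1), the product of their prefactors is $E\,z^{MD+(p+1)D^2/2}$. The filtration shifts of the two summands differ by $(N^2-M^2)/2=MD+D^2/2$. So this component of $E^{-1}\Phi_\varepsilon$ has depth at least $pD^2/2$.

Suppose $D\le0$. We compute in two ways the coefficient of $z^{MD+(p+1)D^2/2}$ in $E^{-1}\langle N|\Phi_\varepsilon|M\rangle$. Operators of depth greater than $pD^2/2$ do not contribute to it.

By Lemma 3, only components $M'\to N'$ with $M'\ge M$ and $N'\le N$ enter this matrix element. All of them except $M\to N$ have $|N'-M'|>|D|$, and hence too large a depth. The coefficient is therefore $C_{MN}$.

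In (9), only the charge $D$ part of $u_d$ enters. It vanishes for $d<D^2/2$, and the terms with $d>D^2/2$ have too large a depth. For $d=D^2/2$ it equals $\langle D|u\rangle\,|D\rangle$. Bosonization gives $z^{\alpha\nu}\langle N|Y(|D\rangle,z)|M\rangle=z^{MD}$. By (14), the coefficient is
$$\gamma^{-\lfloor D^2/2\rfloor}\rho_D^{(1)}(\nu,1)=\rho_D^{(1)}(\nu,\gamma).$$
This proves (15) for $D\le0$. Reflection and (12) give it for $D>0$.

By (6) and (11), with $M=2m$ and $N=2n$,
$$\mathsf a_{mn}=2^{|m|-|n|}\rho_D^{(1)}(\nu,iP_p)\times\begin{cases}1,&D\text{ even},\\(-1)^M\,i\sqrt2/(2P_p),&D\text{ odd}.\end{cases}$$
The factor $(-1)^{\lfloor D/2\rfloor}i^{-\lfloor D^2/2\rfloor}$ equals $1$ for even $D$ and $i^{D-1}$ for odd $D$. This gives the stated formula. ∎

## 6. Irregular vectors of ranks 3 and 5/2

Take $p=2$, momentum $a$, and $j=\gamma w^{-3}$ with $\gamma=\pm\frac12$. Define $\Theta_n$ by
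$$U(y)=y^2(1-\xi_1\hbar y)(1-\xi_2\hbar y)+4\theta\hbar y=-8\sum_{n\ge3}\Theta_ny^{n-2}.$$
At $\hbar=0$ we have $\Theta_n=\Lambda_n$.

**Lemma 8.** The equations
$$L_n\Omega=\kappa\Theta_n\Omega,\qquad G_r\Omega=0\qquad(n,r\ge3)\tag{16}$$
have a unique solution in $\mathcal F[[\hbar]]$ with prescribed components in degrees at most $1/2$.

*Proof.* Uniqueness follows by applying (W) to the leading coefficient. For existence we use the standard duality argument for Whittaker modules.

Let $\mathfrak n$ be the subalgebra spanned by these modes. The even part of $[\mathfrak n,\mathfrak n]$ involves only $L_n$ with $n\geq7$, so $\Theta$ and $\Lambda$ define characters. Let $\mathfrak n$ act by $L_n-\kappa\Lambda_n$ and $G_r$. Give $L_n$ and $G_r$ the weights $n-2$ and $r-2$, and let $I_d\subset U(\mathfrak n)$ be spanned by the products of weight greater than $d$.

For a vector $v$, consider the components of $Xv$ in degrees $0$ and $1/2$ as functions of $X\in U(\mathfrak n)$. This defines a map
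$$\mathcal F_{\le d}\to(U(\mathfrak n)/I_d)^*\oplus(U(\mathfrak n)/I_{d-1/2})^*,$$
with the second summand omitted in the Virasoro case. It is injective by (2). By PBW, the dimension of the target is at most that of the source. So the map is bijective.

Each $\hbar$-coefficient of the character $\kappa(\Theta-\Lambda)$ of $U(\mathfrak n)$ vanishes on some $I_d$. Thus this character, placed in either summand, comes from a vector $\Omega\in\mathcal F[[\hbar]]$. Injectivity gives (16). ∎

Let $\Omega_\varepsilon$ be the solution with prescribed part $o_\varepsilon$. By (3), $L_n^{(i)}\Omega_\varepsilon=\kappa_i\Theta_n\Omega_\varepsilon$ for $n\geq3$. By (W),
$$\mathrm{pr}_N\Omega_\varepsilon=c_N(\hbar)\,\Omega^{(1)}\otimes\Omega^{(2)}\qquad(N\equiv\varepsilon),$$
where $\Omega^{(i)}$ is the Virasoro solution of momentum $a+Nb_i$.

**Proposition 9.** One has $c_N(\hbar)=\hbar^{k\lfloor N^2/2\rfloor}(c_N+O(\hbar))$, as follows.

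1. If $\xi_1\neq\xi_2$, then $k=1$ and $c_N=(-1)^{\lfloor N/2\rfloor}\bigl((\xi_2-\xi_1)/4\bigr)^{\lfloor N^2/2\rfloor}$.
2. If $\xi_1=\xi_2=1$, then $k=2$ and $c_N=\rho_N^{(2)}(a+2\gamma\theta,\gamma)$.

*Proof.* Reflection multiplies $\Omega_\varepsilon$ by $(-1)^\varepsilon+O(\hbar)$, and both formulas obey (12). So assume $N\le0$. Since $\mathrm{pr}_N$ kills charges above $N$, it suffices to prove the following for all $N\leq0$ with $N\equiv\varepsilon$:
$$\text{the charge }N\text{ part of }\Omega_\varepsilon\text{ is }\hbar^{k\lfloor N^2/2\rfloor}\bigl(c_N|N\rangle+O(\hbar)\bigr).\tag{17}$$

Put
$$s(y)=\sqrt{(1-\xi_1y)(1-\xi_2y)}=\sum_l s_ly^l,\qquad\gamma_{l+2}=\gamma s_l\hbar^l,\qquad\Gamma=\exp\Bigl(-\sum_{n\ge3}\frac{\gamma_nJ_{-n}}n\Bigr).$$
Conjugation by $\Gamma$ replaces $j$ with $j^+=\sum_{n\ge2}\gamma_nw^{-n-1}$. Since $\Gamma=1+O(\hbar)$ preserves the charge, we may prove (17) for $\Omega'=\Gamma^{-1}\Omega_\varepsilon$.

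*Case 1.* Equations (16) become
$$\Bigl(L_n^0-\sum_m\gamma_mJ_{n-m}+\tfrac Q2(n+1)\gamma_n-\delta_{n3}\Theta_3\Bigr)\Omega'=0,\qquad\Bigl(G^0_r+\sum_m\gamma_m\eta_{r-m}\Bigr)\Omega'=0.$$
The $\hbar^l$-coefficients of these operators raise the degree by at most $l+2-n$ and $l+2-r$. By (2) and induction on $l$, the coefficient $\Omega'_l$ of $\hbar^l$ has degree at most $l+\varepsilon/2$.

Let $\Upsilon$ be the sum over $l$ of the degree $l+\varepsilon/2$ parts of $\Omega'_l$, projected to the bosonic vacuum. Then (17) holds with $c_N=\langle N|\Upsilon\rangle$. The top-degree part of the $G$ equations is
$$\sum_ls_l\eta_{r-l}\Upsilon=0\qquad(r\ge3/2).$$
These equations determine $\Upsilon$ recursively from $o_\varepsilon$. With $\tilde\eta(y)=\sum_r\eta_ry^{r-1/2}$, they say that $s(y)\tilde\eta(y)\Upsilon$ has no positive powers of $y$.

Let $\tilde\eta_+$ be the annihilation part of $\tilde\eta$. Put $\xi=\xi_2-\xi_1$ and $\varsigma(y)=\sqrt{(1-\xi_1y)/(1-\xi_2y)}$. Let $\Upsilon_0$ be the exponential of a quadratic form in creation modes, applied to $|0\rangle$, such that
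$$\langle0|\tilde\eta_+(x)\tilde\eta_+(y)\Upsilon_0\rangle=\frac{\xi}{2s(x)s(y)}\,\frac{\varsigma(x)-\varsigma(y)}{\varsigma(x)+\varsigma(y)}.$$
Adding the contraction $1/(x-y)$, expanded in $|x|<|y|$, gives
$$s(y)\langle0|\tilde\eta_+(x)\tilde\eta(y)\Upsilon_0\rangle=\frac{1-\frac12(\xi_1+\xi_2)(x+y)+\xi_1\xi_2xy}{(x-y)\,s(x)}.$$
This has no positive powers of $y$. By Wick's theorem, $\Upsilon_0$ is the even solution.

Let $X$ be the combination of creation modes with $\{\tilde\eta(y),X\}=-1/s(y)$. Then $\sqrt2X\Upsilon_0$ is the odd solution.

Now use Schur's identity $\operatorname{Pf}\bigl(\frac{x_i-x_l}{x_i+x_l}\bigr)=\prod_{i<l}\frac{x_i-x_l}{x_i+x_l}$, adjoining a variable equal to $0$ in the odd case. For $n\equiv\varepsilon$ it gives
$$\langle0|\tilde\eta_+(y_1)\cdots\tilde\eta_+(y_n)\Upsilon\rangle=\frac{(-\sqrt2)^\varepsilon(\xi/2)^{\lfloor n/2\rfloor}}{\prod_is(y_i)}\prod_{i<l}\frac{\varsigma(y_i)-\varsigma(y_l)}{\varsigma(y_i)+\varsigma(y_l)}.$$
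Each factor of the last product begins with $\xi(y_i-y_l)/4$. Taking the coefficient of $y_2y_3^2\cdots y_n^{n-1}$ and using (5), we obtain
$$c_{-n}=(-1)^{n+n(n-1)/2}(\xi/4)^{\lfloor n^2/2\rfloor},$$
as claimed.

*Case 2.* Now $j^+=\gamma(w-\hbar)w^{-4}$ is a background of rank 3 that vanishes at $w=\hbar$. For this background, the vacuum of $\mathcal F_{\alpha^+}$ with $\alpha^+=2Q-2\gamma\theta$ satisfies (16). Put $\nu=\alpha-\alpha^+=a+2\gamma\theta-Q/2$.

Take $u$ from Lemma 4 with $q=2$, $z=\hbar$, $\varphi=\gamma x(1+\hbar x)^{-4}$ and prescribed part $o_\varepsilon$. Then $\hat u=\sum_d\hbar^{2d-\varepsilon}u_d$ is killed by all modes of index at least $-1$ for the background $j^+(\hbar+x)$. By (10), $Y(\hat u,\hbar)$ supercommutes with NS.

In $\hbar^{\alpha^+\nu}Y(\hat u,\hbar)|0\rangle$, the contribution of $u_d$ to degree $e$ is $O(\hbar^{d+e-\varepsilon})$. So the series converges, solves the equations for $\Omega'$, and begins with $o_\varepsilon$. It therefore equals $(1+O(\hbar))\Omega'$.

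Charge $N$ requires $d,e\ge N^2/2$. Thus (17) holds with $k=2$ and $c_N=\langle N|u\rangle|_{\hbar=0}$. Formula (14) completes the proof. ∎

## 7. The blocks and the proof of Theorem 2

From now on the background is $j=\frac12w^{-p-1}$.

### Blocks for V and IV

Let $V$ have source momentum $\theta$, shift $\nu=a$ and weight $\kappa\Delta$. For V take $p=1$ and let $\lambda$ have weight $\kappa\Delta_0$. For IV take $p=2$. Define $\mathcal C^\kappa(a|t)=\phi(|0\rangle)$, where
$$\phi=t^{\kappa(\Delta_0-\Delta)}\lambda V(1/t)\quad(\mathrm V),\qquad\phi=t^{-2\kappa\Delta}\lambda V(1/t)\quad(\mathrm{IV}).\tag{18}$$
The commutation relations give $\phi L_{p-1}=\partial\phi$ in both cases.

### Blocks for II and I

Use a small parameter $\sigma$ and the following data.

| case | $W(x)$ | $t$ | $x_0$ | $\hbar$ | $\xi_1,\xi_2$ |
|---|---|---|---|---|---|
| IIa | $x^4+2tx^2+4\theta x$ | $\sigma^{-4}/2$ | $0$ | $\sigma^3$ | $i,-i$ |
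| IIb | $x^4+2tx^2+4\theta x$ | $-\sigma^{-4}/4$ | $-\sigma^{-2}/2$ | $\sigma^3$ | $1,1$ |
| I (with $\theta=0$) | $x^3+tx$ | $-\sigma^{-8}/3$ | $\sigma^{-4}/3$ | $\sigma^5$ | $-1,0$ |

In each case $\sigma^2\bigl(W(x_0+\sigma y)-W(x_0)\bigr)=U(y)$.

For a field with modes $X_n$ and weight $d$, define its modes $\mathsf X_n$ in the coordinate $x=x_0+\sigma y$ by
$$\sum_n\mathsf X_nx^{n-d}=\sigma^{-d}\sum_nX_ny^{n-d},$$
expanded at $x=\infty$. These modes act by finite sums on the module generated by $\Omega$. The change of coordinate is a Möbius transformation, so it preserves the commutation relations, formula (3), and the annihilation conditions on $\lambda$.

In the new modes, (16) holds with $\Theta_n$ replaced by the numbers $\Lambda'_n$ defined by $-W/8=\sum_n\Lambda'_nx^{n-2}$. The operator
$$\nabla=\partial_t-\frac{\dot\sigma}\sigma L_0-\frac{\dot x_0}\sigma L_1$$
commutes with all $\mathsf L_n$ and $\mathsf G_r$. Since $\partial_t\Lambda'_n=(n-2)\Lambda'_{n+2}$, the operator $\nabla-\mathsf L_2$ preserves (16). By Lemma 8, $(\nabla-\mathsf L_2)\Omega=\omega\Omega$ with $\omega\in\mathbb C((\sigma))$.

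Put $\Xi=e^{-\int\omega\,dt}\Omega$, where the primitive has no constant term in $\sigma$. Then $\nabla\Xi=\mathsf L_2\Xi$. Since $\lambda\nabla=\partial_t\lambda$,
$$\lambda(\mathsf L_2^k\Xi)=\partial_t^k\lambda(\Xi).\tag{19}$$
In the Virasoro case define $\mathcal C^\kappa(a|t)=\lambda(\Xi)$ for I, and $\mathcal C^\kappa(a|t)=e^{\kappa t^3/24}\lambda(\Xi)$ for II.

In the NS case, $\mathrm{pr}_N\Xi_\varepsilon$ and $\Xi^{(1)}\otimes\Xi^{(2)}$ are proportional. They satisfy the same first-order equation, written with the modes $L^{(1)}_n+L^{(2)}_n$. So their ratio is constant. For generic $a$ we have $c_N\neq0$, and comparing leading coefficients gives the exact decomposition
$$\Xi_\varepsilon=\sum_{N\equiv\varepsilon}c_N\;\Xi^{(1)}_{a+Nb_1}\otimes\Xi^{(2)}_{a+Nb_2}.\tag{20}$$

### The bilinear identities

Following [BS, N26b], put
$$H=b_1L_n^{(1)}+b_2L^{(2)}_n=Q\sum_rr\,{:}f_{n-r}f_r{:}-\sum_rf_{n-r}G_r,\qquad n\in\{0,1,2\}.$$
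In the next lemma, $\equiv$ means equality after projection to the vacuum of F.

**Lemma 10.** Let $v$ contain no $f$. Suppose that $G_rv=0$ and $L_kv=\Lambda_kv$ for $r,k\ge n+1$, with $\Lambda_k=0$ for $k>2n+2$. Put $g=G_{n+1/2}$ and $v_2=-G_{n-1/2}\,gv$. Then
$$Hv\equiv0,\qquad H^2v\equiv v_2,\qquad H^3v\equiv Q\delta_{n0}v_2-2Q\delta_{n2}\Lambda_6v,$$
$$\begin{aligned}H^4v\equiv{}&Q^2\delta_{n0}v_2+2G_{n-1/2}L_{2n}\,gv+\Lambda_{2n+1}(2G_{n-3/2}\,g-L_{2n-1})v\\&+\Lambda_{2n+2}(2G_{n-5/2}\,g-6G_{n-3/2}G_{n-1/2}+4L_{2n-2})v.\end{aligned}$$

*Proof.* The commutation relations give the exact identities
$$Hv=-f_{-1/2}\,gv,\qquad H^2v=Q\delta_{n0}Hv+v_2-2\Lambda_{2n+2}f_{-3/2}f_{-1/2}v.$$
Next, $Hv_2\equiv0$ and $H^2v_2\equiv-\sum_{s>0}G_{n-s}G_{n+s}v_2$. Only three terms survive:
$$\begin{aligned}G_{n+1/2}v_2&=-2L_{2n}\,gv+\Lambda_{2n+1}G_{n-1/2}v,\\G_{n+3/2}v_2&=-2\Lambda_{2n+1}\,gv+2\Lambda_{2n+2}G_{n-1/2}v,\\G_{n+5/2}v_2&=-2\Lambda_{2n+2}\,gv.\end{aligned}$$
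Finally,
$$Hf_{-3/2}f_{-1/2}v\equiv Q\delta_{n2}v,\qquad H^2f_{-3/2}f_{-1/2}v\equiv2(G_{n-3/2}G_{n-1/2}-L_{2n-2})v.$$
Now apply $H$ and $H^2$ to the formula for $H^2v$. ∎

**Cases V and IV.** Take $n=p-1$. Define $\phi$ by (18) with $\kappa=1$ and with $\Phi_\varepsilon$ in place of $V$. Put $F_k=\phi(H^k|0\rangle)$. By (15) and Proposition 7,
$$F_k=\sum_{N\equiv\varepsilon}\zeta^{\lfloor N^2/4\rfloor}\prod_{m\in\mathsf M}S_N(a+m)\ \mathcal D^k\bigl(\mathcal C^{\kappa_1}(a+Nb_1),\,\mathcal C^{\kappa_2}(a+Nb_2)\bigr).\tag{21}$$

For $r<n$ we have $\lambda G_r=0$, so $\phi G_{r-1}=t\,\phi G_r$ in both parities. Lemma 10 gives $F_1=0$, $F_3=Q\delta_{n0}F_2$, and
$$\begin{aligned}F_4={}&\bigl(Q^2\delta_{n0}-2\Lambda_{2n+1}t-2\Lambda_{2n+2}t^2\bigr)F_2+2\phi(G_{n-1/2}L_{2n}\,g|0\rangle)\\&-(\Lambda_{2n+1}+6t\Lambda_{2n+2})\,\phi(L_{2n-1}|0\rangle)+4\Lambda_{2n+2}\,\phi(L_{2n-2}|0\rangle).\end{aligned}$$

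* For V, $(\Lambda_1,\Lambda_2)=(-\theta/2,-1/8)$. The term containing $g$ equals $(1-2\partial)F_2$, and $\phi L_{-k}=t^k(\partial+k\Delta-\Delta_0)\phi$ for $k\geq1$.
* For IV, $(\Lambda_2,\Lambda_3,\Lambda_4)=(-\theta/2,0,-1/8)$. The term containing $g$ equals $\theta F_2$. Also $\phi L_1=\partial\phi$ and $\phi L_0=(t\partial+\Delta)\phi$.

Substitution gives the systems in §1, with $F_k$ in place of $\mathcal D^k$.

**Cases II and I.** Take $n=2$, use the modes in the coordinate $x$, and put $F_k=\lambda(\mathsf H^k\Xi_\varepsilon)$. Lemma 10, (8) and (19) give
$$F_1=0,\qquad F_3=-2Q\Lambda'_6F_0,\qquad F_4=-2\Lambda'_4F_2-\Lambda'_3\Lambda'_5F_0+4\Lambda'_6\,\partial F_0.$$
For I this is the required system. For II it reads $F_3=\frac Q4F_0$ and $F_4=\frac t2F_2-\frac12\partial F_0$. By (1), the factors $e^{\kappa_it^3/24}$ multiply $\sum_kF_ky^k/k!$ by $e^{(t^3-3ty^2-Qy^3)/24}$. The new coefficients satisfy
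$$F_1=F_3=0,\qquad F_4+tF_2+\tfrac12\partial F_0=0.$$

By (19) and (20), $F_k$ is a sum of terms $\mathcal D^k(\mathcal C^{\kappa_1},\mathcal C^{\kappa_2})$ with weights $c_N\rho_N^{(2)}(a,\frac12)$. Propositions 7 and 9 show that this sum is again (21). In all five cases the order of the $N$-th term grows quadratically in $N$, so (21) converges as a formal series.

### The gamma factors

It remains to show that the prefactors of $Z$ produce the weights in (21).

Put $d=b^{-1}-b$. Fix a half-plane bounded by a line through $0$ that avoids $b$, $b^{-1}$ and $d$. For periods in this half-plane use Barnes' functions $\Gamma_1$ and $\Gamma_2$. Extend them, symmetrically in the periods, by the usual rules
$$\Gamma_1(y|-\epsilon)=\Gamma_1(y+\epsilon|\epsilon)^{-1},\qquad\Gamma_2(y|-\epsilon,\epsilon')=\Gamma_2(y+\epsilon|\epsilon,\epsilon')^{-1}.$$
For all signs of the periods,
$$\Gamma_1(y+\epsilon|\epsilon)=y\,\Gamma_1(y|\epsilon),\qquad\Gamma_2(y+\epsilon'|\epsilon,\epsilon')=\frac{\Gamma_2(y|\epsilon,\epsilon')}{\Gamma_1(y|\epsilon)}.$$

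Set
$$\mathcal R_N(x)=\Gamma_2\bigl(\tfrac Q2+x+Nb\,\big|\,2b,d\bigr)\,\Gamma_2\bigl(\tfrac Q2+x+Nb^{-1}\big|-d,2b^{-1}\bigr).$$
With $y=\frac Q2+x+(N-1)b$, we get for every $N\in\mathbb Z$
$$\frac{\mathcal R_{N+1}(x)}{\mathcal R_{N-1}(x)}=\frac{\Gamma_1(y+Nd|d)}{\Gamma_1(y|d)}=\frac{S_{N+1}(x)}{S_{N-1}(x)}.$$
So $\mathcal R_N=\mathcal R_\varepsilon S_N$ for $N\equiv\varepsilon$. By (1), $\prod_i\zeta^{-\kappa_i(a+Nb_i)^2/4}=\zeta^{(N^2-a^2)/4}$.

The product of the two prefactors in Theorem 2 is therefore the weight in (21), times a factor that is independent of $t$ and of $N$ within its parity class. This proves Theorem 2. ∎

## References

* **[BBFLT]** A. Belavin, M. Bershtein, B. Feigin, A. Litvinov, G. Tarnopolsky, *Instanton moduli spaces and bases in coset conformal field theory*, Commun. Math. Phys. 319 (2013).
* **[BFL]** M. Bershtein, B. Feigin, A. Litvinov, *Coupling of two conformal field theories and Nakajima–Yoshioka blow-up equations*, Lett. Math. Phys. 106 (2016).
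* **[BLMST]** G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa, A. Tanzini, *On Painlevé/gauge theory correspondence*, Lett. Math. Phys. 107 (2017).
* **[BS]** M. Bershtein, A. Shchechkin, *Bilinear equations on Painlevé τ functions from CFT*, Commun. Math. Phys. 339 (2015).
* **[BST]** G. Bonelli, A. Shchechkin, A. Tanzini, *Refined Painlevé/gauge theory correspondence and quantum tau functions*, arXiv:2502.01499.
* **[GT]** D. Gaiotto, J. Teschner, *Irregular singularities in Liouville theory and Argyres–Douglas type gauge theories, I*, JHEP 12 (2012) 050.
* **[IILZ]** N. Iorgov, K. Iwaki, O. Lisovyy, Yu. Zhuravlov, *Many-faced Painlevé I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches*, arXiv:2505.16803.
* **[ILTZ]** N. Iorgov, O. Lisovyy, N. Tamarin, Yu. Zhuravlov, *Painlevé II connection problem revisited*, arXiv:2610.28227.
* **[N15]** H. Nagoya, *Irregular conformal blocks, with an application to the fifth and fourth Painlevé equations*, J. Math. Phys. 56 (2015).
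* **[N26a]** H. Nagoya, *Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra*, arXiv:2605.28002.
* **[N26b]** H. Nagoya, *Neveu–Schwarz irregular vertex operators, decomposition theorems, and bilinear operators*, arXiv:2608.12727.
* **[NN]** H. Nagoya, H. Nakagawa, *Degeneration limits of Virasoro vertex operators and Painlevé tau functions*, arXiv:2601.11111.
* **[NU]** T. Nishinaka, T. Uetoko, *Argyres–Douglas theories and Liouville irregular states*, JHEP (2019).
* **[PP]** H. Poghosyan, R. Poghossian, *A note on rank 5/2 Liouville irregular block, Painlevé I and the $\mathcal H_0$ Argyres–Douglas theory*, arXiv:2308.09623.
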